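\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gen}{\mathtt{g}}
\newcommand{\M}{\mathbb{M}_4}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title{Branes wrapped on spindle bundles\\ and the stability of their gravitational blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study supersymmetric $\AdS_2\times\M$ and $\AdS_3\times\M$ solutions of $U(1)^2$ gauged supergravity in $D=6$ and $D=7$, where $\M$ is a spindle fibred over a Riemann surface. The genus, the degree of the fibration and all magnetic fluxes are arbitrary. For a static cohomogeneity-one ansatz we reduce the supersymmetry conditions to one ordinary differential equation. We prove that its regular solutions are in bijection with those critical points of the gravitational-block entropy function which obey sign conditions at the poles and make an explicit polynomial positive on an interval. An example shows that the last condition cannot be dropped. It follows that every spindle bundle of non-zero degree carries infinitely many solutions. In particular, D4-branes and M5-branes wrapped on any smooth Hirzebruch surface $\mathbb{F}_t$, $t\geq1$, have supersymmetric AdS solutions.
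\end{abstract}

\tableofcontents

\section{Introduction}

Wrapping branes on a compact cycle is a standard way of producing holographic dual pairs \cite{MN}. Since \cite{spindle} it has been known that the cycle may be an orbifold, the simplest case being the spindle, on which supersymmetry is preserved by either a twist or an anti-twist \cite{FGS}.

Four-dimensional orbifolds $\M$ in which a spindle is fibred over a Riemann surface, or over a second spindle, were introduced for M5-branes by Cheung, Fry, Gauntlett and Sparks \cite{CFGS}. The D4-brane versions were found by Faedo, Fontanarossa and Martelli \cite{FFM} and independently in \cite{CKKLS}. These solutions have fewer parameters than the topology allows. Over a Riemann surface the genus must exceed one, and the degree $t$ of the fibration and the fluxes through the base are tied to the other integers by Diophantine conditions. The authors of \cite{FFM} expected solutions with general $t$, and suggested that smooth toric manifolds might also occur.

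Reference \cite{FFM} also conjectured an entropy function for arbitrary data, built from the gravitational blocks of \cite{HHZ} and extending \cite{HHTZ}. This function has since been obtained by equivariant localization \cite{MZ,BGS,CFMZ}. Localization does not show that a solution exists, and whether extremization is sufficient for existence was raised as an open problem in \cite{quad}. Progress on existence has come from special families. Explicit solutions on quadrilaterals, again with constrained data, were given in \cite{quad}. For direct products ($t=0$) there are explicit solutions with special fluxes, see e.g.\ \cite{Suh}, and numerical ones with general fluxes \cite{BBBWspindle,HS}. The closest work to ours is by Conti, Macpherson and de Maria Almazan \cite{CMA}. They reduced the problem in \emph{minimal} $D=7$ supergravity to an ordinary differential equation, and obtained spindle bundles over surfaces of any genus from its polynomial solutions.

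In this paper we solve the existence problem for a spindle fibred over a Riemann surface, in both dimensions and with both gauge fields, within the static cohomogeneity-one ansatz. Theorem~\ref{thm} gives a necessary and sufficient algebraic condition for a critical point of the entropy function to come from a solution, and shows that this solution is unique. We draw three consequences.
\begin{itemize}
\item For every genus, every $t\neq0$ and all orbifold weights there are infinitely many solutions with quantized fluxes. These include solutions on all Hirzebruch surfaces $\mathbb{F}_t$, $t\geq 1$, where to our knowledge none were known.
\item In the minimal theories the solutions exist exactly for an explicit range of $t$.
\item Extremization is not sufficient, even when the central charge and all the pole data have the right signs.
\end{itemize}
The use of first integrals to fix the data at the poles follows Arav, Gauntlett, Roberts and Rosen \cite{AGRR}. What we add is a reduced equation with a concavity property, which controls the solution between the poles.

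The paper is arranged as follows. Section~\ref{sec:sol} gives the local solutions, their Killing spinors and the regularity conditions. Section~\ref{sec:ent} relates these to the entropy function and states the theorem, which is proved in section~\ref{sec:proof}. Section~\ref{sec:app} contains the applications. The equations of motion are checked in appendix~\ref{app:eom}.

\section{Solutions in $D=6$ and $D=7$ gauged supergravity}
\label{sec:sol}

We use the $D=6$ model of \cite{DFV,FFM} and the $D=7$ model of \cite{LM,CFGS}. Each contains two gauge fields $A_i$ and two positive scalars $X_i$. In $D=6$ there is also a two-form $B$, with $H=\dd B$, and in $D=7$ a three-form $S$. With $g>0$ the gauge coupling, we set
\begin{equation}
\nu=D-5\,,\qquad m=\frac{2g}{D-3}\,,\qquad X_0=(X_1X_2)^{-(D-3)/2}\,,\qquad \hat F_i=X_i^{-1}F_i\,.
\end{equation}
Whenever $i$ and $j$ appear together, $\{i,j\}=\{1,2\}$. The Killing spinor equations of both theories can be written as
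\begin{align}
\Big[\nabla_\mu-\tfrac{\ii g}{2}(A_1+A_2)_\mu+\tfrac m2X_0\Gamma_\mu+\tfrac14\Gamma_\mu\Gamma^\rho\partial_\rho\log (X_1X_2)\qquad&\nonumber\\
-\tfrac{\ii}{4}(\hat F_1+\hat F_2)_{\mu\rho}\Gamma^\rho+\mathcal{A}_\mu\Big]\Psi&=0\,,\label{kse1}\\
\Big[2gX_i-(D-3)mX_0+\Gamma^\rho\partial_\rho\log (X_0/X_i)+\tfrac{\ii}{2}\hat F_{i\,\mu\rho}\Gamma^{\mu\rho}+\mathcal{B}\Big]\Psi&=0\,.\label{kse2}
\end{align}
In terms of $\hat B=m(X_1X_2)^{-1/2}B$, $\hat H=X_1X_2H$ and $\hat S=(X_1X_2)^{-1}S$,
\begin{equation}
\begin{aligned}
D=6:\quad&\mathcal{A}_\mu=-\tfrac14\hat B_{\mu\rho}\Gamma_7\Gamma^\rho-\tfrac1{48}\hat H_{\rho\sigma\tau}\Gamma_7\Gamma_\mu{}^{\rho\sigma\tau}\,,\\
&\mathcal{B}=-\tfrac14\hat B_{\rho\sigma}\Gamma_7\Gamma^{\rho\sigma}-\tfrac1{12}\hat H_{\rho\sigma\tau}\Gamma_7\Gamma^{\rho\sigma\tau}\,,\\
D=7:\quad&\mathcal{A}_\mu=-\tfrac18\hat S_{\mu\rho\sigma}\Gamma^{\rho\sigma}\,,\qquad \mathcal{B}=\tfrac16\hat S_{\rho\sigma\tau}\Gamma^{\rho\sigma\tau}\,.
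\end{aligned}
\end{equation}
In $D=6$, $\Psi$ is the spinor $\epsilon^1$ of \cite{FFM}. Equation \eqref{kse1} is their gravitino equation plus $\Gamma_\mu$ times their dilatino equation, and \eqref{kse2} are two combinations of the dilatino and gaugino equations. In $D=7$ these are equations (2.12) and (2.13) of \cite{LM}, with both $SO(2)$ generators equal to $-\ii$, their $m$ equal to our $g$, $A_i=2A^{(i)}$ and $S=2\sqrt3\,g\,\Gamma^5C$.

\subsection{Local solutions}

Let $\Sigma$ be a closed surface of genus $\gen\geq0$, with area $4\pi$ and constant curvature $1-\gen$. For $t\in\mathbb{Z}$ let $\eta=\dd z+\frac t2\omega$, where $\dd\omega=\vol_\Sigma$ and $z\sim z+2\pi$. This is a connection on the circle bundle of degree $t$. Our ansatz is
\begin{equation}\label{ansatz}
\begin{aligned}
\dd s^2&=e^{2V}\big[\nu^2\dd s^2_{\AdS_{D-4}}+\ell\,\dd s^2_\Sigma+\dd\lambda^2+h^2\eta^2\big]\,,&
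\hat F_i&=e^V(u_i\,e^{12}+v_i\,e^{34})\,,\\
\hat B&=2e^V\beta\,\vol_A\,,\qquad \hat H=2e^{2V}\gamma\,\vol_A\wedge e^3\,,&
\hat S&=e^{2V}(\beta\,\vol_A+\gamma\,e^{124})\,,
\end{aligned}
\end{equation}
where all functions, including the $X_i$, depend only on $\lambda$. The frame refers to the metric in brackets: $e^{1,2}$ lie along $\Sigma$, $e^3=\dd\lambda$, $e^4=h\eta$, and $\vol_A$ is the volume form of the AdS factor. Let $\Gamma_A$ be the Clifford image of $\vol_A$. Our conventions are $\star\vol_A=e^{1234}$ in this frame, with $\Gamma_7\Gamma_A=\Gamma^{1234}$ in $D=6$ and $\Gamma_A=-\Gamma^{1234}$ in $D=7$.

As in \cite{FFM}, the spinor is a product $\Psi=\vartheta\otimes\chi\otimes\zeta(\lambda)$. Here $\chi$ is constant with $\Gamma^{12}\Psi=-\ii\Psi$, the matrices $\Gamma^{3,4}$ act on $\zeta$ as the Pauli matrices $\sigma^{1,2}$, and $\vartheta$ is a Killing spinor, so that $\nabla_a\Psi=-\frac1{2\nu}\Gamma_a\sigma^3\Psi$ on the AdS factor. The spin connection of $\Sigma$ is cancelled by taking
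\begin{equation}\label{twist}
g(A_1+A_2)=a(\lambda)\,\eta+(\gen-1)\,\omega\,.
\end{equation}
The equations for $\zeta$ will be real, so we may write $\zeta\propto(\cos\frac\theta2,-\sin\frac\theta2)$. We assume that $\sin\theta$ is not identically zero, which means that the rotation of the fibre mixes with the $R$-symmetry. \emph{Throughout, ``solution'' means a supersymmetric solution of this form.}

The general local solution is as follows. Choose constants $\epsilon>0$, $p_i$ and $q_i$ with
\begin{equation}\label{psum}
p_1+p_2=2(\kappa+\gen-1)\,,\qquad \kappa\equiv t/\epsilon\,.
\end{equation}
On the half-plane with coordinates $y>0$ and $U$, put $w=(\nu y)^{1/\nu}$ and
\begin{equation}\label{KQD}
K_i=U-p_j\,y+q_i\,,\qquad Q=U-\frac{\kappa\,w^{\nu+2}}{\nu+2}\,,\qquad \cD=w^2K_1K_2-Q^2\,.
\end{equation}
These are polynomials in $(y,U)$ in both dimensions. Subscripts on $\cD$ will denote partial derivatives. Let $U(y)$ solve
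\begin{equation}\label{ode}
\cD\,U''=\cD_y\,U'\,,\qquad U'>0\,,\quad K_i>0\,,\quad \cD>0\,.
\end{equation}
Then the fields are
\begin{equation}\label{sol}
\begin{aligned}
\dd s^2&=e^{2V}\Big[\nu^2\dd s^2_{\AdS_{D-4}}+\frac{U'}{w^2}\,\dd s^2_\Sigma+\frac{U'^2}{\cD}\,\dd y^2+\frac{4\cD}{\epsilon^2w^2K_1K_2}\,\eta^2\Big]\,,\\
e^{(D-2)V}&=\frac{w^3\sqrt{K_1K_2}}{(2g)^{D-3}\,m\,U'}\,,\qquad X_i=\frac{w\,e^{-V}}{2g}\sqrt{K_j/K_i}\,,\\
gF_i&=-\frac1\epsilon\,\dd\Phi_i\wedge\eta+\frac12(p_i-\kappa\Phi_i)\,\vol_\Sigma\,,\qquad \Phi_i=\frac{Q}{K_i}\,,\\
\beta&=1-\frac Py\,,\qquad\gamma=(1-P')\sin\theta\,,\qquad P=\frac{Q}{U'}\,,\qquad\cos\theta=\frac{Q}{w\sqrt{K_1K_2}}\,.
\end{aligned}
\end{equation}
For $p_1=p_2=0$ and $\gen>1$, equation \eqref{ode} has the solution $U=(\gen-1)\frac{\nu+1}{\nu+2}w^{\nu+2}$. This gives the backgrounds over a Riemann surface of \cite{CFGS,FFM,CKKLS}. The two constants $p_i$ are the parameters missing there.

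\subsection{Killing spinors}

We now show that \eqref{psum}--\eqref{sol} are equivalent to the Killing spinor equations. Define
\begin{equation}
Z_i=2ge^VX_i\,,\quad Z_0=me^VX_0\,,\quad w=\sqrt{Z_1Z_2}\,,\quad L=w^2\ell\,,\quad T=w^\nu Z_0\,,\quad\tau=\frac{th}{2\ell}\,.
\end{equation}
Write $u=u_1+u_2$, $v=v_1+v_2$, $s=\sin\theta$, $c=\cos\theta$, and let $\partial$ or a dot denote $\dd/\dd\lambda$. The components of \eqref{kse1} along AdS, $\Sigma$, $e^4$ and $e^3$, followed by \eqref{kse2}, are
\begin{subequations}
\begin{align}
\big[Z_0+\partial\log w\;\sigma^1+\tfrac{\beta-1}{\nu}\,\sigma^3\big]\zeta&=0\,,\label{ra}\\
\big[2Z_0-u+\partial\log L\;\sigma^1+(\gamma-\tau)\,\ii\sigma^2\big]\zeta&=0\,,\label{rb}\\
\big[Z_0+\partial\log (wh)\,\sigma^1+\tfrac v2\,\sigma^3+\big(\tfrac{\gamma+\tau}2-\tfrac ah\big)\ii\sigma^2\big]\zeta&=0\,,\label{rc}\\
2\dot\zeta+\big[\partial\log(we^{-V})+Z_0\,\sigma^1-\tfrac v2\,\ii\sigma^2\big]\zeta&=0\,,\label{rd}\\
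\big[Z_i-(\nu+2)Z_0+u_i+\partial\log(Z_0/Z_i)\,\sigma^1-(v_i+\beta)\,\sigma^3-\gamma\,\ii\sigma^2\big]\zeta&=0\,.\label{re}
\end{align}
\end{subequations}
An equation $(C_0+C_1\sigma^1+C_3\sigma^3+\ii C_2\sigma^2)\zeta=0$ is equivalent to the two conditions $sC_1=C_0+cC_3$ and $cC_1+sC_3=C_2$. We call these its first and second halves.

Equations \eqref{ra}, \eqref{rd} and the first half of \eqref{rc} are equivalent to $|\zeta|\propto e^{V/2}$ and
\begin{equation}
\dot w=Z_0\,s\,w\,,\qquad\beta=1-\nu Z_0c\,,\qquad v=2\dot\theta-2Z_0c\,,\qquad s=\tfrac{\epsilon}{2}\,h\,,
\end{equation}
with $\epsilon$ a non-zero constant. Reversing the signs of $\lambda$, $z$ and $t$ if necessary, we have $\epsilon>0$ and $s>0$. Given the formula for $v$, the second halves of \eqref{re} are equivalent to
\begin{equation}\label{gv}
\gamma=s-\frac{\partial(Tc)}{T}\,,\qquad sZ_iv_i=-\dot\Phi_i\,,\qquad\Phi_i\equiv Z_ic\,.
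\end{equation}
The Bianchi identities then give the $F_i$ of \eqref{sol}, with integration constants $p_i$. Thus $u_i=(p_i-\kappa\Phi_i)/(\ell Z_i)$ and $\tau=\kappa s/\ell$. The two halves of \eqref{rb} and the first halves of \eqref{re} become
\begin{equation}\label{rest}
\begin{gathered}
s\,\partial\log L=2Z_0-u\,,\qquad\partial(LTc)=LT(s-\tau)\,,\\
s^2\,\partial\log(Ts)+\partial\log Z_j=s\,(Z_i+u_i-c)\,.
\end{gathered}
\end{equation}
These imply $s\,\partial\log(LT^2s^2)=Z_1+Z_2-2c$. The second half of \eqref{rc} then reduces to $\epsilon a=2-\Phi_1-\Phi_2$, which by \eqref{twist} is the constraint \eqref{psum}.

It remains to integrate \eqref{rest}. The function $y=w^\nu/\nu$ has $\dot y=Ts>0$, so we use it as a coordinate. With $P=Tc$, $H_i=TZ_j$ and $\mathcal{N}=P^2L'+2\kappa w^2P$, equations \eqref{rest} are equivalent to
\begin{subequations}
\begin{align}
H_1H_2\,\ell'+p_1H_1+p_2H_2&=\mathcal{N}\,,\label{pa}\\
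(LP)'&=L-\kappa w^2\,,\label{pb}\\
\ell H_j(H_i'-w^2)-p_iH_i&=-\mathcal{N}\,.\label{pc}
\end{align}
\end{subequations}
Define $Q=LP$ and $U=Q+\kappa w^{\nu+2}/(\nu+2)$. Then \eqref{pb} says $U'=L$. The sum of \eqref{pa} and \eqref{pc} gives $(\ell H_i)'=L-p_j$, so $\ell H_i=K_i$ for some constants $q_i$. Substituting $\ell=U'/w^2$ in \eqref{pa} and multiplying by $U'^2$ yields
\begin{equation}
(w^2K_1K_2-Q^2)\,U''=\big[(w^2)'K_1K_2-w^2(p_1K_1+p_2K_2)+2\kappa w^2Q\big]\,U'\,,
\end{equation}
which is \eqref{ode}. Solving the definitions for the fields, with $Tw^2=(2g)^{D-3}me^{(D-2)V}$, gives \eqref{sol}. Every step is reversible. The equations of motion also hold, as shown in appendix~\ref{app:eom}.

\subsection{Global analysis}
\label{sec:global}

We call a solution \emph{regular} if $\lambda$ ranges over a compact interval, the circle closes at the two ends with cone angles $2\pi/n_\pm$, and all fields are smooth in the orbifold sense. The positive integers $n_\pm$ need not be coprime. For $n_\pm=1$, $\M$ is a smooth ruled surface, and if also $\gen=0$ it is $\mathbb{F}_{|t|}$.

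Since $\dot y=\epsilon Th/2$ has simple zeros at the ends, the smooth invariant functions on $\M$ are the smooth functions of $y\in[y_-,y_+]$. So in a regular solution $U$ is smooth on this closed interval, with $U'>0$ and $K_i>0$. Moreover $\cD=(LTs)^2$ vanishes at the ends, and \eqref{ode} gives
\begin{equation}\label{tip}
\cD=\cD_y=0\qquad\text{at}\qquad\Pi_\pm\equiv(y_\pm,U_\pm)\,.
\end{equation}
Let $\sigma_\pm\in\{1,-1\}$ be the values of $\cos\theta$ at the ends. By \eqref{sol}, the fluxes $\frac{g}{2\pi}\int F_i$ through the fibre and through the two sections are
\begin{equation}\label{flux}
\ft_i=\frac{\Phi_i^--\Phi_i^+}{\epsilon}\,,\qquad\fs_i^\pm=p_i-\kappa\Phi_i^\pm\,.
\end{equation}
Using $K_i=Q/\Phi_i$, the two conditions \eqref{tip} read
\begin{equation}\label{pole}
w_\pm^2=\Phi_1^\pm\Phi_2^\pm\,,\qquad Q_\pm=\tfrac12w_\pm^\nu\big(\fs_1^\pm\Phi_2^\pm+\fs_2^\pm\Phi_1^\pm\big)\,.
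\end{equation}
At the ends we also have $\cD_U=Q(\Phi_1+\Phi_2-2)$ and $\dot h=\cD_U/(\epsilon|Q|)$. The cone angle conditions $\dot h=\mp1/n_\pm$ are therefore
\begin{equation}\label{cone}
\Phi_1^\pm+\Phi_2^\pm=2\mp\frac{\epsilon\,\sigma_\pm}{n_\pm}\,.
\end{equation}

Conversely, suppose $U$ is smooth on $[y_-,y_+]$, with $y_->0$, $U'>0$ and $K_i>0$. Suppose also that it solves \eqref{ode} in the interior and satisfies \eqref{tip} and \eqref{cone}. Then $\cD$ has simple zeros at the ends and \eqref{sol} is regular. The Killing spinor extends over the two sections as in \cite{FGS}, because there $a=\pm\sigma_\pm/n_\pm$ cancels the spin connection of the fibre.

It follows from \eqref{psum}, \eqref{flux} and \eqref{cone} that
\begin{equation}\label{data}
\fs_i^+=\fs_i^-+t\,\ft_i\,,\qquad\ft_1+\ft_2=\frac{\sigma_+}{n_+}+\frac{\sigma_-}{n_-}\,,\qquad\fs_1^\pm+\fs_2^\pm=2\gen-2\pm\frac{t\,\sigma_\pm}{n_\pm}\,.
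\end{equation}
The $gA_i$ are connections on orbifold line bundles when
\begin{equation}\label{quant}
\ft_i=\frac{b_i^+}{n_+}-\frac{b_i^-}{n_-}\,,\qquad\fs_i^\pm=b_i^0+\frac{t\,b_i^\pm}{n_\pm}\,,\qquad b_i^\pm,b_i^0\in\mathbb{Z}\,.
\end{equation}
By \eqref{data}, if this holds for one value of $i$ it holds for both. We call a collection $(\gen,t,n_\pm,\sigma_\pm,\ft_i,\fs_i^\pm)$ obeying \eqref{data} and \eqref{quant} a set of \emph{twisting data}.

\section{The entropy function}
\label{sec:ent}

Fix twisting data. We now regard $\epsilon\neq0$ and $\Phi_i^\pm$, with $\Phi_1^\pm\Phi_2^\pm>0$, as variables subject to
\begin{equation}\label{constraint}
\Phi_i^-=\Phi_i^++\epsilon\,\ft_i\,,\qquad\Phi_1^++\Phi_2^++\frac{\epsilon\,\sigma_+}{n_+}=2\,.
\end{equation}
Both equations \eqref{cone} then hold. Define $w_\pm>0$ and $Q_\pm$ by \eqref{pole}, and set
\begin{equation}\label{S}
\cS=\frac{U_+-U_-}{\epsilon}\,,\qquad U_\pm=Q_\pm+\frac t\epsilon\,\frac{w_\pm^{\nu+2}}{\nu+2}\,.
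\end{equation}
Equivalently, $(\nu+2)U_\pm=(\fs^\pm\cdot\partial_\Phi+t/\epsilon)\mathcal{F}$ evaluated at $\Phi^\pm$, where $\mathcal{F}=(\Phi_1\Phi_2)^{(D-3)/2}$ is the gravitational block. Up to normalization, $\cS$ is the sum of four blocks of \cite{FFM} with $\epsilon_1=-\epsilon$, in the limit where the fugacity $\epsilon_2$ of the base vanishes. In $D=6$ we always take the positive square root, which fixes the gluing sign.

To any point satisfying \eqref{constraint} we associate
\begin{equation}\label{assoc}
\kappa=\frac t\epsilon\,,\qquad y_\pm=\frac{w_\pm^\nu}{\nu}\,,\qquad p_i=\fs_i^\pm+\kappa\Phi_i^\pm\,,\qquad q_i^\pm=\frac{Q_\pm}{\Phi_i^\pm}-U_\pm+p_j\,y_\pm\,.
\end{equation}
By \eqref{data}, $p_i$ does not depend on the choice of sign and obeys \eqref{psum}.

\begin{lemma}\label{lem:crit}
A point is critical for $\cS$, subject to \eqref{constraint}, if and only if $q_i^+=q_i^-$ for $i=1,2$.
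\end{lemma}

\begin{proof}
At fixed fluxes and $\epsilon$ we have $2\,\partial U_\pm/\partial\Phi_i^\pm=\nu Q_\pm/\Phi_i^\pm+p_jw_\pm^\nu=\nu(q_i^\pm+U_\pm)$. Eliminating $\Phi^-$, this gives
\begin{equation}
\frac{\partial\cS}{\partial\Phi_i^+}=\frac\nu2\Big(\cS+\frac{q_i^+-q_i^-}{\epsilon}\Big)\,.
\end{equation}
The function $\cS$ is homogeneous of degree $\nu$ in $(\Phi^+,\epsilon)$, and the remaining constraint sets a linear function equal to $2$. By Euler's identity the Lagrange multiplier at a critical point is $\nu\cS/2$, so $q_i^+=q_i^-$. Conversely, if both derivatives equal $\nu\cS/2$, the same identity gives $\partial_\epsilon\cS=(\nu\cS/2)\,\sigma_+/n_+$.
\end{proof}

A critical point therefore determines one polynomial $\cD$, and two points $\Pi_\pm$ that satisfy \eqref{tip}. The discriminant of $\cD$ as a quadratic in $U$ is $w^2\Delta$, where
\begin{equation}\label{Delta}
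\Delta(y)=(k_1+k_2)^2-(1-w^2)(k_1-k_2)^2\,,\qquad k_i=K_i-Q=\frac{\kappa\,w^{\nu+2}}{\nu+2}-p_j\,y+q_i\,.
\end{equation}
This polynomial has degree at most six in $D=6$ and at most four in $D=7$. We call the critical point \emph{positive} if
\begin{equation}\label{pos}
\epsilon>0\,,\qquad\sigma_\pm\Phi_i^\pm>0\,,\qquad\sigma_\pm Q_\pm>0\,,\qquad w_-<w_+\,,
\end{equation}
and \emph{stable} if in addition $\Delta>0$ on $[y_-,y_+]$. At a positive critical point \eqref{cone} forces $\sigma_+=1$, and hence
\begin{equation}\label{signs}
w_+<1\,,\qquad\cD_U(\Pi_-)>0>\cD_U(\Pi_+)\,.
\end{equation}
The choice $\sigma_-=1$ is the twist and $\sigma_-=-1$ is the anti-twist.

\begin{theorem}\label{thm}
Fix $D\in\{6,7\}$, twisting data, the metric on $\Sigma$ and the connection $\eta$. The regular solutions with these data, identified when their metrics, scalars and field strengths agree, are in bijection with the stable critical points of $\cS$. At such a point $\cS>0$, and the entropy or central charge of the solution is
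\begin{equation}\label{value}
S_{\rm BH}=\frac{4\sqrt2\,\pi N^{5/2}}{5\sqrt{8-N_f}}\;\cS\quad(D=6)\,,\qquad c_{2d}=N^3\,\cS\quad(D=7)\,.
\end{equation}
\end{theorem}

In \eqref{value} we use the standard Newton constants for the D4--D8 system and for $N$ M5-branes. They are given by $\pi^2/(3m^4G_6)=9\sqrt2\pi N^{5/2}/(5\sqrt{8-N_f})$ and $1/G_7=g^5N^3/(6\pi^2)$.

\section{Existence and uniqueness}
\label{sec:proof}

One direction of Theorem~\ref{thm} is now immediate. By section~\ref{sec:global} and Lemma~\ref{lem:crit}, the pole values of a regular solution form a positive critical point. The coefficient of $U^2$ in $\cD$ is $w^2-1<0$, and $\cD>0$ along the solution, so $\Delta>0$ on $(y_-,y_+)$. At the ends $w^2\Delta=\cD_U^2>0$. Hence the critical point is stable. Moreover \eqref{sol} gives
\begin{equation}
I\equiv\int_{\M}e^{(D-2)V}e^{1234}=\frac{16\pi^2}{(2g)^{D-3}m\,\epsilon}\int_{y_-}^{y_+}U'\,\dd y=\frac{16\pi^2\,\cS}{(2g)^{D-3}m}\,.
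\end{equation}
The formulas $S_{\rm BH}=I/(4G_6)$ and $c_{2d}=3\nu I/(2G_7)$ yield \eqref{value}.

It remains to show that, for a stable critical point, exactly one solution of \eqref{ode} joins $\Pi_-$ to $\Pi_+$ and is smooth, with $U'>0$, on the closed interval.

\subsection{Concavity and uniqueness}

Let $\mathcal{K}$ be the convex set where $y,K_1,K_2>0$, and let $\Omega=\mathcal{K}\cap\{\cD>0\}$. We call a line of constant $U$ horizontal.

\begin{lemma}\label{lem:conc}
(i) A horizontal line meets $\Omega$ in an interval, possibly empty, on which $\log\cD$ is strictly concave.

(ii) Let $\Pi\in\overline{\mathcal{K}}$ have $y>0$, $\cD=\cD_y=0$ and $\cD_U\neq0$. Then the horizontal line through $\Pi$ misses $\Omega$. If $\Pi\in\mathcal{K}$, then $\cD_{yy}(\Pi)<0$, and $\cD<0$ at every other point of that line in $\overline{\mathcal{K}}\cap\{y>0\}$.
\end{lemma}

\begin{proof}
At fixed $U$, the function $f=Q/w$ is a linear combination of $y^{-1/\nu}$ and $y^{1+1/\nu}$. Hence
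\begin{equation}
y^2f_{yy}=\frac{\nu+1}{\nu^2}\,f\,,
\end{equation}
so $|f|$ is convex in $y$. The geometric mean $G=\sqrt{K_1K_2}$ is concave. Thus $G-|f|$ is concave, and it is positive exactly on $\Omega$. The function $\sqrt{G^2-|f|^2}$ is concave in $(G,|f|)$, increasing in the first argument and decreasing in the second. So $\sqrt{\cD}/w$ is concave in $y$ on $\Omega$. Since $\log w$ is strictly concave, (i) follows.

If $\Pi\in\mathcal{K}$, then $f(\Pi)\neq0$. The concave function $G-|f|$ has a double zero at $\Pi$ with negative second derivative, which gives (ii). Otherwise, say $K_1(\Pi)=0$. Then $Q=0$, $\cD_U=w^2K_2\neq0$ and $\cD_y=-w^2p_2K_2$. Hence $p_2=0$, and $K_1$ vanishes on the whole line.
\end{proof}

Write a solution of \eqref{ode} as $y(U)$. It obeys $y_{UU}=-y_U^2\,\partial_y\log\cD$. Suppose two distinct solutions $y_1,y_2$ have the same end points. After relabelling, $y_1-y_2$ has a positive interior maximum. There the first derivatives agree and are non-zero, so Lemma~\ref{lem:conc}(i) gives $(y_1-y_2)_{UU}>0$. This contradiction proves uniqueness.

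\subsection{Existence}

\paragraph{The region.}
By stability and \eqref{signs},
\begin{equation}
\Omega_0\equiv\{y_-\leq y\leq y_+\,,\ \cD>0\}=\{U_b(y)<U<U_t(y)\}
\end{equation}
for two smooth functions $U_b<U_t$. We have $\cD_U>0$ on the lower arc and $\cD_U<0$ on the upper arc. So $\Pi_-$ is the left end of the lower arc, and $\Pi_+$ is the right end of the upper arc. The set $\Omega_0$ is connected, $K_1K_2>0$ on it, and $K_i(\Pi_-)>0$. Hence $\Omega_0\subset\Omega$.

By Lemma~\ref{lem:conc}(ii) the lines $U=U_\pm$ miss $\Omega_0$, so the values of $U$ on $\Omega_0$ fill exactly $(U_-,U_+)$. By the same lemma, a point of either arc with $\cD_y=0$ must lie on one of these two lines, and must then be $\Pi_\pm$. Since $U_t'=-\cD_y/\cD_U$ and $U_t$ is largest at $y_+$, we obtain
\begin{equation}\label{arcs}
\cD_y\neq0\ \text{on both arcs}\,,\qquad\cD_y>0\ \text{on the upper arc}\,,\qquad\text{away from }\Pi_\pm\,.
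\end{equation}

\paragraph{Orbits near the end points.}
Consider the polynomial flow
\begin{equation}\label{flow}
\frac{\dd y}{\dd x}=M\,,\qquad\frac{\dd U}{\dd x}=\cD\,,\qquad\frac{\dd M}{\dd x}=M\,\cD_U\,.
\end{equation}
It preserves the sign of $M$. On an orbit with $M>0$ and $\cD>0$ we have $U'=\cD/M$ and $\dd U'/\dd x=\cD_y$, which is the differential equation \eqref{ode}.

The points $(\Pi_\pm,0)$ are equilibria. Because $\cD_y=0$ there, the linearization is diagonalizable, with eigenvalues $0,\alpha_\pm,\alpha_\pm$, where $\alpha_\pm=\cD_U(\Pi_\pm)$. The double eigenspace is $\delta M=\alpha_\pm\delta y$. By the strong stable manifold theorem, the orbits that leave $(\Pi_-,0)$ or approach $(\Pi_+,0)$ exponentially form an analytic surface tangent to this plane. Equal non-zero eigenvalues are non-resonant, so by Poincar\'e's theorem the flow on that surface is analytically linearizable. After a shift of $x$, these orbits are therefore analytic in $(r\cos\psi,r\sin\psi)$, where $r=e^{\alpha_\pm x}$ and $\psi$ labels the orbit:
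\begin{equation}\label{local}
\begin{gathered}
(y,U)=\Pi_\pm\mp r\,(\cos\psi,\sin\psi)+O(r^2)\,,\\
M=|\alpha_\pm|\,r\cos\psi+O(r^2)\,,\qquad\cD=|\alpha_\pm|\,r\sin\psi+O(r^2)\,.
\end{gathered}
\end{equation}
The orbit $\psi=\pi/2$ is the vertical one, with $M\equiv0$. On the orbit $\psi=0$ write $U-U_\pm=br^2+O(r^3)$. Then \eqref{flow} gives $2\alpha_\pm b=\alpha_\pm b+\frac12\cD_{yy}$. So $\cD=\cD_{yy}(\Pi_\pm)\,r^2+O(r^3)$ on this orbit, which is negative by Lemma~\ref{lem:conc}(ii).

\paragraph{Shooting.}
Consider the orbits leaving $(\Pi_-,0)$ with $\psi\in[0,\pi/2]$. Let $E$ be the set of $\psi$ whose orbit enters $\{\cD<0\}\cup\{y>y_+\}$. This set is open and contains $0$.

If $\psi\notin E$, the orbit stays over $\overline{\Omega}_0$, where $y$ and $U$ are monotone and bounded. Since $\dd M=\cD_U\,\dd y$, $M$ converges too. So the orbit exists for all $x$ and tends to an equilibrium, at which $M=\cD=0$. The limit lies on the upper arc. This is clear for $\psi=\pi/2$, and otherwise it holds because a positive $M$ cannot tend to zero where $\cD_U>0$. Furthermore $\cD>0$ at every finite $x$. This too is clear for $\psi=\pi/2$. Otherwise a zero of $\cD$ would be a minimum with $y_-<y<y_+$, whereas $\dd\cD/\dd x=M\cD_y\neq0$ there by \eqref{arcs}.

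Let $E'$ be the set of $\psi\notin E$ whose limit $(y_*,U_*)$ has $y_*<y_+$. It contains $\pi/2$, and we claim that it is open. Given $\psi_0\in E'$, choose $\delta,\alpha>0$ such that $y_*+\delta<y_+$ and $\cD_U\leq-\alpha$ on
\begin{equation}
W=\overline{\Omega}_0\cap\{|y-y_*|\leq\delta\,,\ U\geq U_*-\delta\}\,.
\end{equation}
At some time $x_0$ the orbit has $|y-y_*|<\delta/2$, $U>U_*-\delta$ and $M<\alpha\delta/2$. By \eqref{local} and continuous dependence, the same holds for nearby $\psi$, with $\cD>0$ for all $x\leq x_0$. After $x_0$ such an orbit cannot cross the upper arc, by \eqref{arcs}. While it is over $W$ we have $\dd M\leq-\alpha\,\dd y$, so $y$ grows by less than $\delta/2$. Hence it stays over $W$, and $\psi\in E'$.

The disjoint non-empty open sets $E$ and $E'$ cannot cover $[0,\pi/2]$. So some orbit with $0<\psi<\pi/2$ tends to $(\Pi_+,0)$, and along it $M>0$ and $\cD>0$.

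\paragraph{Regularity at $\Pi_+$.}
On this orbit $M$ decays exponentially, because $\alpha_+<0$, and hence so does $y_+-y$. Near $\Pi_+$ we have $\cD\geq\frac12|\alpha_+|(U_+-U)-C(y_+-y)^2$ for some constant $C$, so $U_+-U$ also decays exponentially. The orbit is therefore of the form \eqref{local} at $\Pi_+$, with an angle in $[0,\pi/2]$. The angle is not $\pi/2$ because $M>0$, and it is not $0$ because $\cD>0$. At both ends, then, $U$ is an analytic function of $y$ with positive derivative. By section~\ref{sec:global} it defines a regular solution, with the prescribed pole values and fluxes. This completes the proof of Theorem~\ref{thm}. \qed

\section{Applications}
\label{sec:app}

We first record a simple test for stability.

\begin{lemma}\label{lem:test}
A positive critical point is stable if $\Delta''''\geq0$ on $[y_-,y_+]$ and, at both ends,
\begin{equation}\label{test}
Q_\pm\,(\Phi_1^\pm+\Phi_2^\pm+2)>2(\gen-1)\,w_\pm^{\nu+2}\,.
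\end{equation}
\end{lemma}

\begin{proof}
Differentiate the identity $w^2\Delta=\cD_U^2-2\cD\,\cD_{UU}$ with respect to $y$, and use \eqref{tip} and \eqref{psum}. At $\Pi_\pm$ this gives
\begin{equation}
\Delta=\cD_U^2/w^2>0\,,\qquad\Delta'=2\cD_U\big[Q\,(\Phi_1+\Phi_2+2)\,w^{-\nu-2}+2-2\gen\big]\,.
\end{equation}
So $\Delta'(y_-)>0>\Delta'(y_+)$. The cubic with the same end values and end slopes as $\Delta$ is then positive on the interval. By Hermite's remainder formula, $\Delta$ exceeds this cubic by $\frac1{24}\Delta''''(y_0)(y-y_-)^2(y-y_+)^2\geq0$, for some intermediate $y_0$.
\end{proof}

From \eqref{Delta}, the fourth derivative is
\begin{equation}\label{four}
\Delta''''=\begin{cases}24(p_1-p_2)^2+32\kappa^2(5y^2-2)-64\kappa(\gen-1)&(D=6)\,,\\ 96\kappa^2&(D=7)\,.\end{cases}
\end{equation}
In particular, in $D=7$ with the twist and $\gen\leq1$, every positive critical point is stable.

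\subsection{Arbitrary degree and Hirzebruch surfaces}

\begin{corollary}\label{cor:all}
Let $D\in\{6,7\}$. For every $\gen\geq0$, every integer $t\neq0$ and all $n_\pm\geq1$, there are infinitely many sets of quantized fluxes for which a regular solution with the twist exists. In particular this holds for every Hirzebruch surface $\mathbb{F}_t$ with $t\geq1$.
\end{corollary}

\begin{proof}
Exchanging the two sections reverses the sign of $t$, so we may take $t>0$. Set $\sigma_\pm=1$ and
\begin{equation}
\chi=\frac1{n_+}+\frac1{n_-}\,,\qquad\delta=\frac{n_--n_+}{2(n_++n_-)}\,,\qquad b=\frac{2(\gen-1)}{t\chi}\,.
\end{equation}
Interpolate $\Phi^\pm$ and $\fs^\pm$ linearly in a variable $\xi$, with the poles at $\xi=\pm\frac12$. Differentiating $(\fs\cdot\partial_\Phi+\kappa)\mathcal{F}$ with respect to $\xi$ shows that, for $\Phi_i^\pm>0$,
\begin{equation}\label{integral}
\cS=-\frac1{\nu+2}\int_{-1/2}^{1/2}\sum_{k,l}\fs_k(\xi)\,\ft_l\;\partial_k\partial_l\mathcal{F}\big(\Phi(\xi)\big)\,\dd\xi\,.
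\end{equation}
We solve \eqref{data} in terms of two flux parameters $(R,\mu)$, and \eqref{constraint} in terms of two variables $(x_1,x_2)$:
\begin{equation}
\begin{aligned}
\ft_{1,2}&=\frac\chi2(1\pm R)\,,&\qquad\fs_{1,2}(\xi)&=\frac{t\chi}2\big[b+\delta+\xi\pm R(\mu+\xi)\big]\,,\\
\epsilon&=\frac{2x_1}{\chi R^2}\,,&\Phi_{1,2}(\xi)&=1-\frac{x_1(\xi+\delta)}{R^2}\pm\frac{x_2-x_1\xi}{R}\,.
\end{aligned}
\end{equation}
Write $\Phi_{1,2}=\rho\pm r$, so that $\hat{\mathcal{F}}\equiv\mathcal{F}/(\nu+2)=(\rho^2-r^2)^{1+\nu/2}/(\nu+2)$. For large $R$,
\begin{equation}
\begin{gathered}
\hat{\mathcal{F}}_{\rho\rho}=\nu+1+O(R^{-2})\,,\qquad\hat{\mathcal{F}}_{\rho r}=-\nu r+O(R^{-3})\,,\\
\hat{\mathcal{F}}_{rr}=-1-\nu(\rho-1)+\tfrac32\nu r^2+O(R^{-4})\,.
\end{gathered}
\end{equation}
Inserting this in \eqref{integral} gives $4\cS/(\nu t\chi^2)=\text{const}+\mathcal{G}+O(R^{-2})$, where
\begin{equation}
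\mathcal{G}=(b+\delta+\mu)\,x_2-\big(\mu\delta+\tfrac14\big)x_1-\tfrac18\mu\,x_1^2+\tfrac14x_1x_2-\tfrac32\mu\,x_2^2\,.
\end{equation}
The remainder is analytic in $(x_1,x_2,\mu,R^{-2})$, so the estimate also holds for derivatives, uniformly on compact sets. For $12\mu^2\neq1$, $\mathcal{G}$ has the non-degenerate critical point
\begin{equation}\label{xstar}
x_1=\frac{4(2\mu-b)}{1-12\mu^2}-4\delta\,,\qquad x_2=1+\mu\,(x_1+4\delta)\,.
\end{equation}
By the implicit function theorem, $\cS$ has a critical point that converges to \eqref{xstar} as $R\to\infty$, locally uniformly in $\mu$. Along it $w_\pm\to1$ and
\begin{equation}\label{limits}
R^2(w_+^2-w_-^2)\to2x_1(x_2-1)\,,\qquad\frac{2Q_\pm}{t\chi}\to b+\delta\pm\tfrac12-\big(\mu\pm\tfrac12\big)\big(x_2\mp\tfrac12x_1\big)\,.
\end{equation}

Since $b$ is rational, $b\neq1/\sqrt3$. Hence $x_1$ and $x_2$ in \eqref{xstar} tend to $+\infty$ as $\mu$ approaches $1/\sqrt{12}$ from one side. The second limit in \eqref{limits} equals $(\frac14-\mu^2)x_1+O(1)$, so it also tends to $+\infty$. Fix $\mu_0$ on that side, close enough that $x_1>0$, $x_2>1$, and both limits of $Q_\pm$ exceed $\max(0,\frac{\gen-1}{2})$. For $\mu$ near $\mu_0$ and large $R$, conditions \eqref{pos} and \eqref{test} then hold. Also $\kappa\to\infty$, and $y_\pm\to1$ in $D=6$, so \eqref{four} is positive. By Lemma~\ref{lem:test} the critical point is stable.

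Finally, take $R=1+2k/\chi$ with $k$ a large integer, so that $\ft_2=-k$. Choose $\mu=\mu_0+O(1/R)$ so that $\fs_2^-$ is an integer. Then \eqref{quant} holds, and Theorem~\ref{thm} gives a solution for every large $k$.
\end{proof}

As an example, take M5-branes on $\mathbb{F}_1$, so that $\gen=0$ and $t=n_\pm=\sigma_\pm=1$, with
\begin{equation}
\ft=(6,-4)\,,\qquad\fs^-=(-4,1)\,,\qquad\fs^+=(2,-3)\,.
\end{equation}
Consider the point
\begin{equation}
\epsilon=\tfrac{26}{149}\,,\qquad\Phi^-=\tfrac1{149}(262,62)\,,\qquad\Phi^+=\tfrac1{149}(106,166)\,.
\end{equation}
It has $p=\frac1{13}(79,44)$ and $Q_\pm=\frac{14}{149}y_\pm$. In units of $149^{-2}$, the increments of $y$, $U$, $Q/\Phi_1$ and $Q/\Phi_2$ between the poles are $676$, $3016$, $728$ and $-1092$. So $q_i^+=q_i^-$ and the point is critical. It is positive, and therefore stable by Lemma~\ref{lem:test}. We obtain a smooth $\AdS_3\times\mathbb{F}_1$ solution with
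\begin{equation}
c_{2d}=\tfrac{116}{149}\,N^3\,.
\end{equation}

\subsection{The minimal theories}

Setting $F_1=F_2$ and $X_1=X_2$ gives solutions of Romans supergravity in $D=6$ and of minimal gauged supergravity in $D=7$. The latter is the setting of \cite{CMA}.

\begin{corollary}
Consider twisting data with $\ft_1=\ft_2$ and $\fs_1^\pm=\fs_2^\pm$. In either dimension, a regular solution of the minimal theory exists if and only if $(\sigma_-,\sigma_+)=(-1,1)$, $n_-<n_+$ and
\begin{equation}\label{range}
\frac t{n_+}>2-2\gen\,,\qquad t\,\Big(\frac1{n_+}+\frac1{n_-}\Big)>2-2\gen\,.
\end{equation}
The solution is then unique.
\end{corollary}

\begin{proof}
Such solutions correspond to stable critical points with $\Phi_1=\Phi_2\equiv\Phi$, and we drop the index $i$. By \eqref{cone}, the conditions $0<w_-<w_+<1$ force the anti-twist, with $\Phi^\pm=1-\epsilon/(2n_\pm)$ and $1/n_+<2/\epsilon<1/n_-$. The conditions $\sigma_\pm Q_\pm>0$ become $2\gen-2+t/n_\pm>0$. They say that the density $\varpi(\xi)=\xi\,(2\gen-2+t\xi)$ is positive on $J=[1/n_+,1/n_-]$.

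At fixed $p$ and $\kappa$, the quantities $q^\pm$ in \eqref{assoc} are values of one continuous function of $\Phi$. Its derivative is $(\nu+1)\,\mathrm{sgn}(\Phi)|\Phi|^{\nu-1}(1-\Phi)(p-\kappa\Phi)$. Substituting $\Phi=1-\epsilon\xi/2$, the equation $q^+=q^-$ becomes
\begin{equation}
\int_J\mathrm{sgn}\big(\tfrac2\epsilon-\xi\big)\,\big|\tfrac2\epsilon-\xi\big|^{\nu-1}\,\varpi(\xi)\,\dd\xi=0\,.
\end{equation}
So $2/\epsilon$ is the median of $\varpi$ in $D=6$ and its mean in $D=7$. It exists, is unique and lies inside $J$. The condition $w_-<w_+$ says that $2/\epsilon$ exceeds the midpoint $\chi/2$ of $J$. Since $\varpi(\frac\chi2+\xi)-\varpi(\frac\chi2-\xi)=2\xi\,(2\gen-2+t\chi)$, this holds exactly when $2\gen-2+t\chi>0$. The inequality for $t/n_-$ follows from the other two, so positivity is equivalent to \eqref{range}.

For stability, note that $\Delta=4k^2$, with $k(y_\pm)=K(1-\Phi^\pm)>0$ and $k'=1-\gen-\kappa(1-w^2)$. If $\kappa\leq0$, then $k$ is concave. If $\kappa>0$, then $k'\leq1-\gen-\kappa(1-w_+)=-\fs^+<0$. In both cases $k>0$ on the interval.
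\end{proof}

\subsection{An unstable extremum}

Stability does not follow from positivity. In $D=7$ take the anti-twist with $n_-=14$, $n_+=239$ and
\begin{equation}
\gen=6386\,,\quad t=239\cdot48808\,,\quad\ft=\big(-\tfrac{12}{239},-\tfrac{57}{3346}\big)\,,\quad\fs^+=(149472,-87894)\,.
\end{equation}
With $\fs^-=\fs^+-t\,\ft$, these satisfy \eqref{data} and \eqref{quant}. The integers are large because we chose simple pole values and solved the linear equations $q_i^+=q_i^-$ for the fluxes. The pole values are
\begin{equation}
\epsilon=\tfrac{239}5\,,\qquad\Phi^-=\big(-\tfrac75,-\tfrac1{70}\big)\,,\qquad\Phi^+=\big(1,\tfrac45\big)\,.
\end{equation}
They give $(p_1,p_2,\kappa)=(393512,107338,244040)$, $y_-=\frac1{100}$ and $y_+=\frac25$. With $k_i=Q/\Phi_i-Q$ we find the exact values
\begin{equation}
\begin{aligned}
Q_-&=-1656.564\,,&\qquad k(y_-)&=(2839.824,\ 117616.044)\,,\\
Q_+&=12673.44\,,&k(y_+)&=(0,\ 3168.36)\,.
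\end{aligned}
\end{equation}
The increments of the $k_i$ agree with \eqref{Delta}, so the point is critical. It is positive, and $\epsilon\,\cS=53352>0$. At $y=\frac9{50}$, however, $k=(-7525.144,\ 58601.496)$ and
\begin{equation}
25\,\Delta=(9k_1+k_2)(k_1+9k_2)<0\,.
\end{equation}
By Theorem~\ref{thm}, no regular solution of the form \eqref{ansatz} realizes this extremum.

\section{Discussion}

For a spindle fibred over a Riemann surface, the existence of a solution of the form \eqref{ansatz} is now a finite algebraic question. One extremizes $\cS$, checks the signs \eqref{pos}, and checks that one polynomial has no zero on an interval. The constraints that fixed $t$ in \cite{CFGS,FFM} are a feature of the locus $p_i=0$.

The condition on $\Delta$ resembles the positivity of the extremal polynomial, which decides the existence of extremal K\"ahler metrics on ruled manifolds and is related to K-stability \cite{ACGT}. We borrowed the word ``stable'' from that setting, but we have no algebro-geometric or field-theoretic interpretation of $\Delta$.

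Our uniqueness and non-existence statements hold only within the stated ansatz. We have not treated rotating horizons, charged scalars, or spinors of definite chirality on the fibre. Nor have we treated a spindle fibred over another spindle, or toric orbifolds with more fixed points, for which the equations depend on two variables. The example above suggests that a general existence criterion for them will need more than sign conditions at the fixed points.

\appendix
\section{Equations of motion}
\label{app:eom}

For our ansatz $B\wedge B=0$, and the equations for the form fields are
\begin{equation}
\begin{aligned}
D=6:\quad&\dd\big((X_1X_2)^2\star H\big)=2m^2(X_1X_2)^{-1}\star B+2F_1\wedge F_2\,,\\
&\dd(X_i^{-2}\star F_i)=-\tfrac12H\wedge F_j\,,\qquad H=\dd B\,,\\
D=7:\quad&\dd S=gX_0\star S+F_1\wedge F_2\,,\qquad\dd(X_i^{-2}\star F_i)=-X_0\,F_j\wedge\star S\,.
\end{aligned}
\end{equation}
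In both dimensions they reduce to
\begin{equation}\label{eom}
\partial(y\beta)=T\gamma\,,\qquad\frac{\partial(sL\gamma)}{sL}=2Z_0\beta+u_1v_2+u_2v_1\,,\qquad\frac{Z_i}{LT}\,\partial\Big(\frac{LTv_i}{Z_i}\Big)=\tau u_i+\gamma u_j\,.
\end{equation}
The first holds because $y\beta=y-P$ and $\gamma=s(1-P')$.

By \eqref{gv}, the second is equivalent to
\begin{equation}
\big[s^2L(1-P')+p_1\Phi_2+p_2\Phi_1-\kappa\Phi_1\Phi_2\big]'=2L\beta\,w^{-\nu}\,.
\end{equation}
Equation \eqref{pb} gives $L(1-P')=\kappa w^2+PL'$. Eliminating $L'$ with the first equation in \eqref{rest}, the bracket becomes $2Qw^{-\nu}+\kappa w^2$. Its derivative is $2L\beta w^{-\nu}$, because $Q'=L-\kappa w^2$.

For the third, note that $LTv_i/Z_i=-K_i^2\Phi_i'/L=Q-K_i+\kappa H_i-p_jP$. The equation becomes
\begin{equation}
p_j(1-P')+\kappa(H_i'-w^2)=\kappa\,(p_i-\kappa\Phi_i)\frac{H_i}{\ell H_j}+(1-P')(p_j-\kappa\Phi_j)\,.
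\end{equation}
Since $\Phi_iH_i=w^2P$ and $\mathcal{N}=LP(1-P')+\kappa w^2P$, this is $\kappa/(\ell H_j)$ times \eqref{pc}.

For the remaining equations we use the standard Killing spinor identities \cite{KO}. They state that, if a configuration admits a Killing spinor and obeys the Bianchi identities and the form-field equations, then the scalar equations hold and $\mathcal{E}_{\mu\rho}\Gamma^\rho\Psi=0$, where $\mathcal{E}_{\mu\rho}=0$ are the Einstein equations. By AdS invariance, $\mathcal{E}$ has no mixed components and its AdS part is proportional to the metric. So in an orthonormal frame each row of $\mathcal{E}$ is either zero or not null. Since a non-null vector cannot annihilate $\Psi$, we conclude that $\mathcal{E}=0$.

\end{document}
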